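# Exact criticality of Van der Waals black holes within Kaniadakis and other nonextensive entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical behavior of Van der Waals black holes for a general horizon entropy $S=F(S_{BH})$, without expanding in the deformation parameter. For the standard geometry with Kaniadakis entropy, the previously reported $\kappa$-independent critical point has zero horizon area. We show that every $\kappa>0$ gives exactly one critical point of positive area, whose pressure and temperature increase strictly with $\kappa$. We also classify the Rényi, Tsallis–Cirto and Barrow cases, and recover the entropy from the spinodal curve. We then let the geometry vary. The exact Van der Waals equation, together with its liquid–gas critical point, can be realized at a given horizon area if and only if $dS/dS_{BH}>1$ there. This is impossible for the area law, whatever the metric, but possible for every $\kappa>0$. We construct such black holes on finite ranges of horizon radii. They have standard anti-de Sitter asymptotics and a first-order transition, and their source obeys the weak, strong and dominant energy conditions everywhere.

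## I. Introduction

The entropy and temperature of a black hole (BH) link gravity with quantum theory and statistical physics [1]. In anti-de Sitter (AdS) space the cosmological constant supplies a pressure [2], and charged BHs then behave qualitatively like a Van der Waals (VdW) fluid [3]. Rajagopal, Kubizňák and Mann (RKM) made the analogy exact by constructing a metric whose equation of state is the VdW equation [4].

That metric has two known defects. First, its source violates the energy conditions far from the horizon [4,5]. Delsate and Mann suggested curing this by imposing the VdW equation on only a range of radii, and noted that the mass and volume then need care [5]. Second, as Ökcü and Aydıner observed, its critical point lies at zero horizon radius [6]. They added a generalized uncertainty principle correction at first order and numerically found a critical point of positive radius, although not at the critical values of the fluid. Further perturbative corrections are discussed in [7].

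A separate line of work replaces the area law by a nonextensive entropy, such as that of Kaniadakis [8], Tsallis and Cirto [9], Barrow [10] or Rényi [11]. Kaniadakis entropy has been applied to charged and rotating AdS BHs [12,13], where an unstable branch of very large BHs appears [13]. Kaczmarek, Sekhmani, Szczęśniak and Rayimbaev applied it to the RKM metric [14]. From an expansion to order $\kappa^2$, they concluded that the $P$–$V$ criticality depends neither on $\kappa$ nor on the form of the entropy. They took this as partial support for the equivalence of entropic models argued by Gohar and Salzano in cosmology [15], and left the phase transitions in other statistics open.

Here we solve this problem exactly. On the RKM geometry the independence claimed in [14] fails, and we determine the phase structure that replaces it. We then show that exact independence can be achieved on other geometries, and find the necessary and sufficient condition on the entropy. For Kaniadakis entropy the resulting BHs are free of both defects above.

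Section II fixes the framework, and Sec. III treats the stability and criticality of the RKM BH. Section IV derives the condition for exact VdW criticality and constructs the geometries. Section V concerns the emission rate, and Sec. VI concludes.

## II. Nonextensive entropies and Van der Waals black hole geometry

We use Planck units and the line element

$$
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=\frac{2\,[m(r,P)-M]}{r},\qquad P=\frac{3}{8\pi l^2}>0. \tag{1}
$$

The mass of a BH with horizon radius $r_h$ is $M=m(r_h,P)$. Write $x=S_{BH}=A/4=\pi r_h^2$, and let the entropy be $S=F(x)$, with $F$ smooth and $F'>0$. As in [14], the temperature and volume are defined by the first law $dM=T\,dS+V\,dP$. The specific volume $v$ is defined as in [4]:

$$
T=\frac{\partial_xM}{F'(x)}=\frac{T_H}{F'(x)},\qquad V=\partial_PM,\qquad v=\frac{6V}{A}=\frac{3V}{2x}. \tag{2}
$$

Here $T_H=f'(r_h)/4\pi$ is the Hawking temperature. Kaniadakis entropy corresponds to

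$$
F(x)=\frac{\sinh\kappa x}{\kappa},\qquad F'(x)=\cosh\kappa x,\qquad \kappa>0. \tag{3}
$$

The VdW equation with $a,b>0$ is $T=\Theta(v,P)$ for $v>b$, where

$$
\Theta(v,P)=\Big(P+\frac{a}{v^2}\Big)(v-b). \tag{4}
$$

Its critical values are

$$
v_0=3b,\qquad P_0=\frac{a}{27b^2},\qquad T_0=\frac{8a}{27b}. \tag{5}
$$

The RKM geometry is given by

$$
m=\pi ar-\frac{3\pi ab^2}{2(2r+3b)}-2\pi ab\ln\Big(\frac rb+\frac32\Big)+\frac{2\pi}{3}Pr^2(2r+3b). \tag{6}
$$

Differentiation gives $v=2r_h+3b$ and $T_H=\Theta(v,P)$. For any entropy, its equation of state is therefore

$$
P=\frac{T}{v-b}\,F'\!\Big(\frac{\pi(v-3b)^2}{4}\Big)-\frac{a}{v^2},\qquad v>3b. \tag{7}
$$

For Kaniadakis entropy, $F'=1+O\big((v-3b)^4\big)$. The criticality conditions thus remain satisfied at the point (5), which is the solution found in [14]. However, $v=3b$ means $r_h=0$, so this point is not a BH.

In what follows, a *critical point* is a state with $r_h>0$ and $P>0$ at which $\partial_xT=\partial_x^2T=0$ along the isobar. We call it *ordinary* if $\partial_x^3T>0$ and *inverted* if $\partial_x^3T<0$. The neighboring states on the critical isobar have positive heat capacity in the ordinary case, as in a fluid, and negative heat capacity in the inverted case.

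## III. Thermal stability

Throughout this section the geometry is that of Eq. (6).

### A. Heat capacity

Introduce the dimensionless variables

$$
w=\frac{2r_h}{b},\qquad \bar P=\frac{b^2P}{a},\qquad \bar T=\frac{bT}{a},
$$

and the functions

$$
\phi(w)=F'\Big(\frac{\pi b^2w^2}{4}\Big),\qquad h=\frac{\phi}{w+2},\qquad L=-\frac{h'}{h}=\frac1{w+2}-\frac{\phi'}{\phi}.
$$

Equation (7) becomes $\bar P=\bar Th-(w+3)^{-2}$. Since $dS/dw=\pi b^2w\phi/2$, the heat capacity is

$$
C_P=\frac{\pi b^2w\phi}{2}\left[L-\frac{2}{(w+3)\,[1+\bar P(w+3)^2]}\right]^{-1}. \tag{8}
$$

Hence $C_P>0$ exactly when $L>0$ and $\bar P>\bar P_s(w)$. The spinodal curve, on which $C_P$ diverges, is

$$
\bar P_s=\frac{2}{(w+3)^3L}-\frac1{(w+3)^2},\qquad
\bar T_s=-\frac{2}{(w+3)^3h'}=\frac{2(w+2)^2}{(w+3)^3D}, \tag{9}
$$

where $D=\phi-(w+2)\phi'$ has the same sign as $L$. Direct differentiation gives

$$
\bar P_s'=h\,\bar T_s',\qquad \big[(w+3)^3h'\big]'=\frac{(w+3)^2}{(w+2)^3}\,R[\phi], \tag{10}
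$$

with

$$
R[\phi]=(w+3)(w+2)^2\phi''+w(w+2)\phi'-w\phi. \tag{11}
$$

Thus both $\bar P_s'$ and $\bar T_s'$ have the sign of $R$.

### B. $P$–$V$ criticality

Because $\partial_PT>0$, the critical points are those at which $\partial_w\bar P=\partial_w^2\bar P=0$ along an isotherm. At such a point the third derivatives along the isotherm and the isobar have opposite signs. On an isotherm,

$$
(w+3)^3\,\partial_w\bar P=\bar T\,(w+3)^3h'+2 .
$$

By Eq. (10), the critical points are therefore the zeros of $R$ with $L>0$ and $\bar P_s>0$. They are ordinary if $R'<0$ and inverted if $R'>0$.

The operator $R$ is linear, and it acts on powers as

$$
R[w^s]=w^{s-2}q_s(w),\qquad q_s=(s^2-1)w^3+s(7s-5)w^2+16s(s-1)w+12s(s-1). \tag{12}
$$

For Kaniadakis entropy, $\phi=\cosh kw^2$ with $k=\pi\kappa b^2/4$. Applying $R$ to its everywhere convergent series gives

$$
\frac{R}{w}=-1+\sum_{j\ge1}\frac{k^{2j}}{(2j)!}\,w^{4j-3}q_{4j}(w)=-1+72k^2w+\dots \tag{13}
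$$

Every coefficient in the sum is positive. So $R$ has exactly one positive zero $w_c$. This zero has $R'(w_c)>0$ and decreases strictly with $k$.

Next, $L=(w+2)^{-1}-2kw\tanh kw^2$ decreases strictly from $1/2$ and vanishes at a single point $w_\infty$. The spinodal starts at $(\bar P_s,\bar T_s)=(1/27,8/27)$ for $w=0$. Both functions initially decrease, since $R<0$ there, and both tend to $+\infty$ as $w\to w_\infty$. Hence $w_c<w_\infty$, and $w_c$ is the minimum of both. The inequality $L<(w+2)^{-1}$ gives $\bar P_s>(w+1)/(w+3)^3>0$, so $w_c$ is a critical point.

At fixed $w$, the function $L$ decreases strictly with $k$, and so does

$$
D=1-\sum_{j\ge1}\frac{k^{2j}}{(2j)!}\,w^{4j-1}\big[(4j-1)w+8j\big].
$$

By Eq. (9), $\bar P_s$ and $\bar T_s$ increase strictly with $k$, while their domain $(0,w_\infty)$ shrinks. Their minima therefore increase strictly with $k$.

For $k\to\infty$, Eq. (13) gives $w_c<1/(72k^2)$. Then $\phi(w_c)\to1$ and $\phi'(w_c)\to0$, so the critical values tend to (5).

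For $k\to0$, Eq. (13) gives $w_c\to\infty$. In terms of $z=kw_c^2=\pi\kappa r_c^2$, the equation $R=0$ reads

$$
\frac{(w_c+3)(w_c+2)^2}{w_c^3}\,(4z^2+2z\tanh z)+\frac{w_c+2}{w_c}\,2z\tanh z=1. \tag{14}
$$

Thus $z$ tends to the unique positive root $z_0\approx0.357$ of $4z^2+4z\tanh z=1$. With $\eta=2z_0\tanh z_0$, Eq. (9) gives the leading behavior

$$
r_c\simeq\sqrt{\frac{z_0}{\pi\kappa}},\qquad
P_c\simeq\frac{\pi(1+\eta)}{4z_0(1-\eta)}\,a\kappa,\qquad
T_c\simeq\frac{a\sqrt{\pi\kappa/z_0}}{(1-\eta)\cosh z_0}. \tag{15}
$$

We have established the following result.

*For every $\kappa>0$, the RKM black hole with Kaniadakis entropy has exactly one critical point, and it is inverted. As $\kappa$ runs from $0$ to $\infty$, $r_c$ decreases strictly from $\infty$ to $0$, while $P_c$ and $T_c$ increase strictly from $0$ to $P_0$ and $T_0$.*

The VdW values are therefore approached at infinite deformation. At small $\kappa$ the ratio $P_cv_c/T_c$ tends to $\tfrac12(1+\eta)\cosh z_0\approx0.66$, rather than $3/8$. Since $\kappa S_{BH}\to z_0$ at the critical point, the expansion parameter of $\cosh\kappa S_{BH}$ does not become small there.

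Equation (8) now gives the full stability diagram:

- For $P\le P_c$, no BH has positive heat capacity.
- For $P_c<P<P_0$, the stable BHs fill one interval $r_-<r_h<r_+$, with $0<r_-<r_+<\infty$.
- For $P\ge P_0$, they fill one bounded interval $0<r_h<r_+$.

### C. Gibbs free energy

At a bath temperature $T_b$, the free energy $G(x)=M(x,P)-T_bF(x)$ obeys

$$
\partial_xG=F'(x)\,[T(x,P)-T_b]. \tag{16}
$$

Its local minima lie on the rising parts of the isobar. For Kaniadakis entropy there is at most one rising part, so *two BH phases never coexist on the RKM geometry*. Moreover, $G\to-\infty$ as $x\to\infty$, because $F$ grows exponentially and $M$ only as a power. The BHs with $C_P>0$ are thus metastable.

We will also need a criterion for coexistence. Suppose an isobar rises to a local maximum $T_+$, falls to a local minimum $T_-$, and rises again. Suppose also that both rising branches cover $[T_-,T_+]$. The difference between their free energies is

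$$
\Delta G=\int_{\rm small}^{\rm large}(T-T_b)\,dS,\qquad \frac{d\,\Delta G}{dT_b}=-(S_{\rm large}-S_{\rm small})<0. \tag{17}
$$

It is positive at $T_b=T_-$ and negative at $T_b=T_+$. There is then exactly one first-order transition between the two branches.

### D. Other entropies

**Tsallis–Cirto and Barrow entropies.** Here $F\propto x^\delta$ with $\delta>0$, so $\phi\propto w^s$ with $s=2(\delta-1)$. Barrow entropy is the case $1\le\delta\le3/2$.

- If $|s|\ge1$, Eq. (12) gives $q_s>0$, so there is no critical point.
- If $0\le s<1$, then $\phi''\le0$. Hence $R=(w+3)(w+2)^2\phi''-wD$ is negative wherever $L>0$, and again there is none.
- If $-1<s<0$, the coefficients of $q_s$ have signs $(-,+,+,+)$. By Descartes' rule $R$ has one positive zero, and $R'<0$ there.

In the last case $L>(w+2)^{-1}$ everywhere. The function $\bar P_s$ rises from $-1/9$ to a maximum and then decreases to $0$, so the maximum $\bar P_c$ is positive. For $0<P<P_c$ the isobar rises from $T=0$, falls, and rises to $T=\infty$. Equation (17) then applies.

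**Rényi entropy.** Here $F=\lambda^{-1}\ln(1+\lambda x)$ with $\lambda>0$. Thus $\phi=(1+\nu w^2)^{-1}$ with $\nu=\pi\lambda b^2/4$, and

$$
(1+\nu w^2)^3R=3\nu^2w^5+38\nu^2w^4+6\nu(16\nu-1)w^3+18\nu(4\nu-1)w^2-(32\nu+1)w-24\nu. \tag{18}
$$

The coefficients change sign once for every $\nu>0$. So $\bar P_s$ has a single stationary point, which is a minimum. Beyond it $\bar P_s$ increases to $0$, so this minimum lies at negative pressure.

*Thus Rényi and Barrow entropies give no critical point. Tsallis–Cirto entropy gives one exactly when $1/2<\delta<1$. That point is unique and ordinary, and a first-order transition occurs at every $0<P<P_c$.*

The phase diagram in fact determines the entropy. On any arc of the spinodal with $R\ne0$, Eqs. (7) and (10) give

$$
v=\sqrt{\frac{a}{T\,dP/dT-P}},\qquad F'\Big(\frac{\pi(v-3b)^2}{4}\Big)=(v-b)\,\frac{dP}{dT}. \tag{19}
$$

*For given $a$ and $b$, two analytic entropies that share such an arc in the $P$–$T$ plane differ only by a constant.*

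## IV. Exact Van der Waals criticality

We now let the geometry vary. We ask when a family of BHs obeys $T=\Theta(v,P)$ exactly and has an ordinary critical point at the values (5).

### A. Condition on the entropy

Let $M(x,P)$ be any smooth mass function on an open rectangle, such that the quantities (2) obey $T=\Theta(v,P)$. In this first step we assume no metric ansatz, no field equations and no linearity in $P$.

Differentiate $\partial_xM=F'\Theta$ with respect to $P$ and use $V=2xv/3$. This gives

$$
x\,\partial_xv=\frac32F'(x)\big(v-b+\partial_v\Theta\;\partial_Pv\big)-v. \tag{20}
$$

On the critical isobar,

$$
\Theta(v,P_0)-T_0=\frac{a(v-3b)^3}{27b^2v^2},\qquad
\partial_v\Theta(v,P_0)=\frac{a(v-3b)^2(v+6b)}{27b^2v^3}. \tag{21}
$$

Suppose that $v(x_c,P_0)=3b$ for some $x_c>0$. The unknown function $\partial_Pv$ then drops out of Eq. (20), leaving

$$
x_c\,\partial_xv=3b\,[F'(x_c)-1]. \tag{22}
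$$

Substitution into Eq. (21) yields

$$
T(x,P_0)=T_0+\frac{a}{9b}\,[F'(x_c)-1]^3\Big(\frac{x}{x_c}-1\Big)^3+O\big((x-x_c)^4\big). \tag{23}
$$

The cubic coefficient depends on the entropy but not on the geometry. It is positive exactly when $F'(x_c)>1$.

For the area law, $F'\equiv1$, more can be said. On $P=P_0$, Eq. (20) becomes

$$
x\,\partial_x(v-3b)=(v-3b)\left[\frac12+\frac{a(v-3b)(v+6b)}{18b^2v^3}\,\partial_Pv\right]. \tag{24}
$$

The bracket is a continuous function of $x$. By uniqueness for linear differential equations, $v-3b$ either vanishes identically or never vanishes. The critical isobar can therefore never cross $v=3b$.

Conversely, fix any $x_c>0$ and define

$$
I(x)=\exp\Big[\frac32\int_{x_c}^x\frac{F'(y)}{y}\,dy\Big],\qquad
V(x)=b\,I(x)\Big[2x_c-\int_{x_c}^x\frac{F'(y)}{I(y)}\,dy\Big]. \tag{25}
$$

With $v=3V/2x$, we have $V'=F'(v-b)$. Equivalently,

$$
x\frac{dv}{dx}=\frac32F'(x)(v-b)-v,\qquad v(x_c)=3b. \tag{26}
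$$

On the interval around $x_c$ where $v>b$, set

$$
M(x,P)=U_0+a\int_{x_c}^x\frac{V'(y)}{v(y)^2}\,dy+PV(x), \tag{27}
$$

where $U_0$ is an arbitrary constant. Then $\partial_PM=V$ and $\partial_xM=F'\Theta(v,P)$, as required. This proves the following criterion.

*A family obeying the exact VdW equation and having an ordinary critical point at $(v_0,P_0,T_0)$, with horizon area $4x_c$, exists if and only if*

$$
\left.\frac{dS}{dS_{BH}}\right|_{x_c}>1. \tag{28}
$$

The criterion excludes the Bekenstein–Hawking and Rényi entropies at every area. In particular, no choice of metric can move the VdW critical point of [4] to an ordinary one at positive radius while keeping the area law and Eq. (4). Kaniadakis entropy satisfies (28) for every $\kappa>0$ and every $x_c>0$.

Assume (28), and write $x_c=\pi r_c^2$. We call $[r_1,r_2]$ a *window* if $0<r_1<r_c<r_2$ and the solution of Eq. (26) has $v>b$ and $dv/dx>0$ on it. Windows exist by Eq. (22).

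On a window, the isobars are those of the fluid, reparametrized by an increasing function. As $P$ increases to $P_0$, their two turning temperatures tend to $T_0$, while the endpoint temperatures stay strictly on either side of $T_0$. Equation (17) therefore gives a first-order transition for all $P<P_0$ close enough to $P_0$.

### B. Geometry and energy conditions

We next realize Eq. (27) by a spacetime. Following the suggestion in [5], we impose the equation of state only on a window. The continuation beyond the window must satisfy the energy conditions. It must also make $M$ the asymptotic mass at every $P$, since a $P$-dependent shift of the mass would change $V$.

For the metric (1), put $\mu=2\,\partial_rm$. The Einstein equations $G_{ab}+\Lambda g_{ab}=8\pi T_{ab}$ give [4]

$$
\rho=-p_r=P+\frac{1-\mu}{8\pi r^2},\qquad p_\perp=-\rho-\frac r2\,\partial_r\rho. \tag{29}
$$

Where $\rho>0$, define

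$$
n=-\frac{r\,\partial_r\rho}{\rho}=\frac{2(1-\mu)+r\,\partial_r\mu}{1-\mu+8\pi Pr^2}. \tag{30}
$$

Then $p_\perp=(n/2-1)\rho$. The dominant energy condition, which implies the weak one, is $0\le n\le4$. The strong energy condition on $T_{ab}$ is $n\ge2$.

On the window, Eq. (27) prescribes

$$
\mu=4\pi r\,F'(\pi r^2)\,\Theta\big(v(\pi r^2),P\big)>0. \tag{31}
$$

Fix $P_{\max}>P_0$. Suppose that on the window, for both $P=0$ and $P=P_{\max}$,

$$
2\mu+|r\,\partial_r\mu|<2. \tag{32}
$$

Then $\rho>0$ and $0<n<4$ there. We also have $n>2$ if

$$
r\,\partial_r\mu>16\pi Pr^2. \tag{33}
$$

The continuation proceeds in three steps.

**Extension of the density.** For each of the two pressures, extend $n$ smoothly to all $r>0$ as follows:

- On short intervals just outside the window, interpolate between the expression (30) and the constant $2$.
- Keep $n=2$ down to the origin and out to a radius $r_*$.
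- On $[r_*,2r_*]$, raise $n$ from $2$ to $4$ using a fixed monotone function of $r/r_*$.
- Keep $n=4$ for $r\ge2r_*$.

Integrating $r\,\partial_r\rho=-n\rho$ gives a smooth positive density with $0\le n\le4$ everywhere. If (33) holds, then $n\ge2$ everywhere.

The function $\mu=1+8\pi r^2(P-\rho)$ remains positive for all $r\ge r_1$. Indeed, it is positive on the window, and it stays positive on the outer interpolation interval if that interval is short enough. Further out $n\ge2$, so $r^2\rho$ cannot increase and $\mu$ cannot decrease.

**Matching of the mass.** The exterior energy $\mathcal E=\int_{r_2}^\infty4\pi r^2\rho\,dr$ is finite and continuous in $r_*$, and it tends to infinity with $r_*$. It therefore takes every sufficiently large value. Choose $U_0$ large. We can then choose $r_*$, separately for the two pressures, so that

$$
\mathcal E=M(\pi r_2^2,P)-\frac{r_2}{2}-\frac{4\pi}{3}Pr_2^3. \tag{34}
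$$

**Intermediate pressures.** For $0<P<P_{\max}$, define $\rho$ by linear interpolation in $P$. Equations (27), (29), (31) and (34) are affine in $P$, so they continue to hold. The energy conditions and the inequality $\mu>0$ are preserved under convex combinations.

Now set

$$
m(r,P)=\frac r2+\frac{4\pi}{3}Pr^3+\int_r^\infty4\pi y^2\rho(y,P)\,dy. \tag{35}
$$

This function satisfies $2\,\partial_rm=\mu$ and agrees with Eq. (27) at $r_2$. It therefore agrees with Eq. (27) on the whole window. Since $m$ increases strictly for $r\ge r_1$, each $r_h$ in the window is the outermost zero of $f$ when $M=m(r_h,P)$, and this zero is simple. At large $r$ we have $\rho\propto r^{-4}$, so that

$$
f=1+\frac{r^2}{l^2}-\frac{2M}{r}+\frac{c(P)}{r^2}. \tag{36}
$$

Thus $M$ is the standard AdS mass. As in [4], the source depends on $P$ but not on $M$.

*Under condition (32), the family (27) is realized by asymptotically AdS black holes for all $r_h\in[r_1,r_2]$ and $0<P\le P_{\max}$. Their source obeys the weak and dominant energy conditions at every $r>0$. If (33) also holds, it obeys the strong energy condition as well.*

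### C. Application to Kaniadakis entropy

It remains to satisfy (32) and (33). At $r=r_c$, with $z=\pi\kappa r_c^2$, Eqs. (22) and (31) give

$$
\mu=8\pi b\,r_c\,(P+3P_0)\cosh z,\qquad
\frac{r\,\partial_r\mu}{\mu}=1+2z\tanh z+3(\cosh z-1)\frac{P-P_0}{P+3P_0}. \tag{37}
$$

As $r_c\to0$, the second expression tends to $1$ and $\mu/r_c$ tends to a positive constant. Both inequalities therefore hold at $r_c$ when $r_c$ is small enough. By continuity they hold on a window.

*For all $\kappa,a,b>0$ and $P_{\max}>P_0$, there is a family of AdS black holes with Kaniadakis entropy that obeys the exact VdW equation on a window, for $0<P\le P_{\max}$. It has the critical values (5) at positive radius and a first-order transition for $P$ just below $P_0$. Its source satisfies the weak, strong and dominant energy conditions everywhere.*

For example, take $a=1/2\pi$ and $P_{\max}=2P_0$. Then any $r_c\le\min\{b/4,\,(\pi\kappa)^{-1/2}\}$ will do. Indeed, $z\le1$ implies $\cosh z-1\le2z\tanh z$, so Eq. (37) gives

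$$
1\le\frac{r\,\partial_r\mu}{\mu}<4.2,\qquad 16\pi Pr_c^2<\mu\le\frac5{27}\cosh1<0.29 .
$$

These bounds imply (32) and (33).

The window can also cover an arbitrarily large part of the fluid diagram. Fix $b<v_1<3b<v_2$, and let $F$ be any entropy with $F'\to\infty$ as $x\to\infty$. Choose $x_c$ so large that

$$
\tfrac32F'(x)(v_1-b)>2v_2\qquad\text{for all }x\ge x_c/e .
$$

By Eq. (26), $dv/d\ln x>v_2$ as long as $x\ge x_c/e$ and $v_1\le v\le v_2$. The solution therefore crosses all of $[v_1,v_2]$ monotonically within $|\ln(x/x_c)|<1$.

Written for $v/b$, Eq. (26) contains neither $a$ nor $b$. If $v_1/b$, $v_2/b$ and $P_{\max}/P_0$ are held fixed, then $\mu$ and $r\,\partial_r\mu$ are proportional to $a/b$. Condition (32) thus holds when $a/b$ is small enough.

*For every $\kappa>0$ and $a>0$, any compact part of the reduced VdW diagram $\{v/b>1,\ P/P_0>0\}$ is realized exactly, with the dominant energy condition holding everywhere, once $b$ is large enough. The same is true for Tsallis–Cirto and Barrow entropies with $\delta>1$.*

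Some restriction on the horizon radius is unavoidable for these entropies. Suppose the VdW equation held for arbitrarily large BHs with the Schwarzschild–AdS behavior $V\simeq4\pi r_h^3/3$ and $T_H\simeq2r_hP$. Then $v\simeq2r_h$, which forces $F'=T_H/\Theta\to1$.

For a suitable entropy with $F'\to1$, no window is needed. The vacuum Schwarzschild–AdS solution has $v=2r_h$ and $T_H=v\,[P+1/(2\pi v^2)]$. Assign it the entropy

$$
S=\pi r_h^2+\pi br_h+\frac{\pi b^2}{2}\ln\Big(\frac{2r_h}{b}-1\Big),\qquad r_h>\frac b2. \tag{38}
$$

Then $F'=v/(v-b)>1$, and $T=\Theta(v,P)$ with $a=1/2\pi$ for all $v>b$ and $P>0$. Like the entropy of the classical fluid, (38) is unbounded below as $v\to b$. The idea of producing VdW behavior through the entropy instead of the metric appears, for asymptotically flat BHs, in [16].

## V. Energy emission

The emission rate used in [14] is

$$
\frac{d^2\epsilon}{d\omega\,dt}=\frac{2\pi^2\sigma\,\omega^3}{e^{\omega/T}-1}, \tag{39}
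$$

where the cross-section $\sigma$ depends only on the geometry. Compare Kaniadakis entropy with the area law for the same BH. With $y=\omega/T_H$ and $\gamma=\cosh(\pi\kappa r_h^2)>1$, the ratio of the two rates is

$$
\mathcal R(y)=\frac{e^y-1}{e^{\gamma y}-1}. \tag{40}
$$

Its logarithmic derivative is $[\psi(y)-\psi(\gamma y)]/y$, where $\psi(y)=y/(1-e^{-y})$ is strictly increasing. Hence $\mathcal R$ decreases strictly from $1/\gamma$ to $0$, and it behaves as $e^{-(\gamma-1)y}$ at large $y$. The total power is reduced by the factor $\gamma^{-4}$.

The relative effect of $\kappa$ is thus largest at high frequency. The two spectra appear to merge there, as reported in [14], only because both tend to zero.

## VI. Summary and Conclusions

On the RKM geometry, criticality depends on the entropy, and the spinodal curve determines the entropy through Eq. (19). Kaniadakis entropy gives a single inverted critical point that moves monotonically with $\kappa$. Among the other entropies considered, only Tsallis–Cirto entropy with $1/2<\delta<1$ gives a critical point.

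When the geometry is free, the $\kappa$-independent $P$–$V$ behavior proposed in [14] can be realized to all orders, with an actual BH at the critical point. The necessary and sufficient condition is $dS/dS_{BH}>1$ at that point. For Kaniadakis entropy, the realization can have standard AdS asymptotics and satisfy the weak, strong and dominant energy conditions.

These conclusions use the first-law temperature of [14] and the normalization $v=6V/A$ of [4]. If one instead sets $v=3V/2S$, then $F$ drops out of Sec. IV A, and Eq. (24) holds with $S$ in place of $x$. All entropies are then equivalent, in the spirit of [15], but none lets the critical isobar cross $v=3b$.

The construction has three limitations. The source is an anisotropic fluid for which we give no Lagrangian. The coexistence temperature follows from Eq. (17) and need not equal that of the fluid, because the horizon area changes across the transition. Finally, with Kaniadakis entropy the coexisting phases are only locally stable, since the free energy is unbounded below at large radius. A field-theoretic source and its dynamical stability are natural subjects for further work.
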